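# The exact tail condition and sharp rates for convergence of coalescing random walks to the Brownian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Isopi, Newman and Ravishankar proved that coalescing simple random walks converge to the Brownian web. For a general centred step $\xi$, the best known sufficient condition has been a finite moment of order $3+\varepsilon$. We prove that, for finite-variance lattice walks, convergence holds if and only if $x^3P(|\xi|>x)\to0$. We also determine exactly how many initial steps must be deleted from each path to restore convergence when this condition fails. For tails of order $x^{-p}$ with $3<p<4$, we show that the Prokhorov distance to the web after $N^2$ steps has exact order $N^{-(p-3)/(p+1)}$. The main tool is a Lindeberg replacement estimate for coalescing systems, with constants independent of the number of particles.

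## 1. Introduction

### 1.1 Setting

Throughout, $\xi$ has mean $0$ and variance $\sigma^2\in(0,\infty)$. It takes values in $v+\mathbb Z$ for some real $v$, and the differences of its possible values generate $\mathbb Z$. Every centred lattice law with finite positive variance has this form after scaling. The simple random walk is $\xi=\pm\frac12$.

Attach independent copies $\xi_{x,t}$ of $\xi$ to the sites of
$$\mathbb L=\{(x,t):t\in\mathbb Z,\ x\in vt+\mathbb Z\}.$$
From every site start the walk $X(t+1)=X(t)+\xi_{X(t),t}$, interpolated linearly. Walks coalesce when they occupy the same site, but they may jump over each other. For an integer $m\ge0$, let $\mathcal R^m$ be the set of all these paths, each with its first $m$ steps deleted.

We use the spaces of [FINR]. For a path $f$ with starting time $s$, put $\hat f(t)=f(t\vee s)$. The space $\Pi$ of paths in the compactified plane has the metric
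$$d(f,f')=|\tanh s-\tanh s'|\vee\sup_t\frac{|\tanh\hat f(t)-\tanh\hat f'(t)|}{1+|t|}.$$
The space $\mathcal H$ of compact subsets of $\Pi$ has the Hausdorff metric $d_{\mathcal H}$. The Brownian web $\mathcal W\in\mathcal H$ is the closure of a family of coalescing standard Brownian motions started from any deterministic countable dense set.

For integers $N\ge1$, let $\mathcal X_N^m$ be the closure of the image of $\mathcal R^m$ under $(x,t)\mapsto(x/(\sigma N),t/N^2)$, and let $\mathcal X_N=\mathcal X_N^0$. Since $E|\xi|<\infty$, almost surely only finitely many steps meet any bounded region. So $\mathcal X_N^m$ is compact, by the Arzelà–Ascoli theorem.

As in Donsker's theorem, we measure rates on bounded time intervals. For an integer $T\ge1$, let $[s]_T$ be the point of $[-T,T]$ nearest to $s$, and set
$$d_T(f,f')=|[s]_T-[s']_T|\vee\sup_{|t|\le T}|\tanh\hat f(t)-\tanh\hat f'(t)|.$$
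This is a continuous pseudometric on $\Pi$. Its Hausdorff pseudometric $D_T$ satisfies
$$d_{\mathcal H}\le D_T+\frac2{1+T}.\tag{1}$$
The associated Prokhorov distance is
$$\pi_T(N)=\inf\{\varepsilon>0:\text{some coupling has }P(D_T(\mathcal X_N,\mathcal W)>\varepsilon)\le\varepsilon\}.$$

### 1.2 Previous results

- Fontes, Isopi, Newman and Ravishankar [FINR, Theorem 6.1] proved $\mathcal X_N\Rightarrow\mathcal W$ for the simple random walk. In their Section 5 they suggested that finite variance should suffice in general.
- Newman, Ravishankar and Sun [NRS] proved convergence when $E|\xi|^5<\infty$. They observed that large jumps destroy tightness if a moment of order less than $3$ is infinite.
- Belhaouari, Mountford, Sun and Valle [BMSV] lowered the sufficient condition to a finite moment of order $3+\varepsilon$. This is the best condition I know of. It is also the hypothesis of the more recent universality theorem for the Brownian net [SSY].
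- Finite variance is known to suffice for weaker forms of convergence: in the tube topology [BGS], and for the measure-valued voter interface [AS].

Rates of convergence to coalescing Brownian motions are studied in [KL], and rates for localized disturbance flows, which are non-crossing, in [LDF]. I know of no earlier matching upper and lower bounds for the distance to the web.

### 1.3 New results

**Theorem 1.** $\mathcal X_N\Rightarrow\mathcal W$ in $\mathcal H$ if and only if $x^3P(|\xi|>x)\to0$ as $x\to\infty$.

Thus a finite third moment suffices. It is not necessary, as tails of order $1/(x^3\log x)$ show. The necessity in Theorem 1 is the large-jump obstruction of [NRS] in exact form. The main point is that there is no other obstruction.

Put
$$\lambda(x)=E\big[|\xi|;\,|\xi|>x\big]=xP(|\xi|>x)+\int_x^\infty P(|\xi|>y)\,dy.$$
The condition in Theorem 1 is equivalent to $N^2\lambda(N)\to0$. So Theorem 1 is the case $m_N=0$ of the next result.

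**Theorem 2.** Let $m_N=o(N^2)$ be a nondecreasing sequence of nonnegative integers. Then $\mathcal X_N^{m_N}\Rightarrow\mathcal W$ in $\mathcal H$ if and only if
$$\frac{N^2\lambda(N)}{\sqrt{1+m_N}}\to0.\tag{2}$$

Every finite-variance law admits such a sequence. Indeed, let $e_N=E[\xi^2;|\xi|>N]$ and $m_N=\max_{j\le N}\lceil j^2e_j\rceil$. Then $m_N=o(N^2)$, and the ratio in (2) is at most $\sqrt{e_N}\to0$. So the finite-variance prediction of [FINR] holds in its original topology once a macroscopically vanishing initial time interval is removed from each path. For tails of order $x^{-p}$ with $2<p\le3$, condition (2) says $m_N/N^{6-2p}\to\infty$.

**Theorem 3.** Fix $T\ge1$.

(a) If $3<p<4$ and $P(|\xi|>x)=O(x^{-p})$, then $\pi_T(N)=O(N^{-(p-3)/(p+1)})$.

(b) If $p>3$ and $\liminf_{x\to\infty}x^pP(|\xi|>x)>0$, then $\pi_T(N)\ge cN^{-(p-3)/(p+1)}$ for some $c>0$ and all large $N$.

(c) If $P(|\xi|>x)=O(x^{-4})$, then $\pi_T(N)=O(N^{-\alpha})$ for every $\alpha<1/5$.

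Parts (a) and (b) give the exact order for tails of order $x^{-p}$, $3<p<4$. I do not claim that (c) is optimal for light tails. All results concern discrete time.

The proof builds an explicit coupling. Section 3 bounds the oscillations of all paths at once. Its use of the decay of the particle density over many scales follows an idea of [NRS, BMSV], and sorting paths by age also appears in [MRV]. Section 4 adapts Lindeberg's replacement method to compare large finite systems in total variation. Section 5 combines the two estimates, and Section 6 proves the theorems.

## 2. Preliminaries

We work in unscaled coordinates. Fix integers $T\ge1$ and $r\ge2$, and put $H=TN^2$. Constants $c,C$ depend only on $T$, $r$ and the law of $\xi$.

The *walk model* is the family $\mathcal R^m$. The *Brownian model* is a family $\mathcal B$ of coalescing Brownian motions, of variance $\sigma^2$ per unit time, started from a deterministic countable dense set containing $\mathbb L$. Its rescaled closure is $\mathcal W$. We may add countably many starting points when convenient.

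Let $A_n(t)$ be the set of positions at time $t$ of paths born at or before time $t-n$. For walks this refers to the full system $\mathcal R^0$, and $A_n(t)$ depends only on steps taken before time $t$. The family $\mathcal R^m$ consists of the walks from the sites $(x,t)$ with $x\in A_m(t)$.

We use four standard facts.

**(F1)** In either model, two paths at distance $y$ fail to coalesce within time $n\ge1$ with probability at most $C_0y/\sqrt n$. For walks see [Sp, §32] and [NRS, §2].

**(F2)** The random walk with step $\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$, killed at $0$, visits $y\ne0$ at most $C|y|$ times in expectation, from any starting point [Sp, §§11, 29].

**(F3)** In the Brownian model, $E|A_n(t)\cap I|\le|I|/\sqrt{\pi\sigma^2n}$ for every interval $I$ [SSS, §2.4].

**(F4)** Let $E$ and $E'$ each be a countable union of events of the form "the walk from a given site follows a given finite path". The probability that both occur, witnessed by paths that use disjoint sets of the variables $\xi_{x,t}$, is at most $P(E)P(E')$.

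Fact (F4) is the van den Berg–Kesten–Reimer inequality [Re], applied to finite subunions and followed by a monotone limit.

The next two lemmas are also standard (see [NRS, §2] for the first). We include the short proofs.

**Lemma 4.** For walks, let $\rho_n=P(0\in A_n(0))$. Then
$$\frac c{\sqrt{n+1}}\le\rho_n\le\frac C{\sqrt{n+1}},\qquad P(x,x'\in A_n(t))\le\rho_n^2\quad(x\ne x').$$

*Proof.* A site has on average one ancestor $n$ steps earlier. So if it has any, it has a leftmost one. By translation invariance, $\rho_n$ is therefore the probability that $(0,0)$ is the leftmost time-$0$ ancestor of its own position at time $n$. This requires that it has not coalesced with the walk from $(-1,0)$, and (F1) gives the upper bound.

Chebyshev's inequality for a single walk gives $3/4\le(4\sigma\sqrt n+1)\rho_n$. Finally, walks ending at distinct sites at time $t$ have used disjoint steps, so (F4) gives the last claim. ∎

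**Lemma 5.** Let $R_n$ be the maximum minus the minimum of an $n$-step walk. For $x>0$,
$$P(R_n>x)\le nP(4r|\xi|>x)+C(n/x^2)^r,\tag{3}$$
$$E[R_n;R_n>x]\le4rn\,\lambda\big(x/(4r)\big)+Cx(n/x^2)^r.\tag{4}$$

*Proof.* We use the Hoffmann-Jørgensen argument. Put $y=x/(4r)$. Starting from time $0$, mark the successive times at which the walk is more than $y$ away from its position at the previous mark.

If the first $n$ steps all have size at most $y$, the walk moves at most $2y$ between marks. In that case $R_n>4ry$ forces $r$ new marks by time $n$. By the strong Markov property and Kolmogorov's inequality, the probability of $r$ new marks by time $n$ is at most $(n\sigma^2/y^2)^r$. This proves (3), and integration gives (4). ∎

## 3. Oscillations of all paths

Say that a path $f$ *crosses an interval $I$ within time $n$* if $f([t,t'])\supset I$ for some $[t,t']\subset[-2H,2H]$ in its domain with $t'-t\le n$. Define
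$$\lambda^*(a)=\sup_{0<x\le a}(x/a)^3\lambda(x),\qquad
\chi(a,n)=\frac{H\lambda^*(a)}{\sqrt{1+m}}+\frac H{a^2}\Big(\frac n{a^2}\Big)^{r-3/2}.$$
The function $\lambda^*$ is nonincreasing, because $\lambda$ is. The function $a^3\lambda^*(a)$ is nondecreasing.

**Proposition 6.** Let $I$ be a closed interval of length $a\ge1$, and let $n$ be an integer with $1\vee m\le n\le4H$. In either model, the probability that some path crosses $I$ within time $n$ is at most $C\chi(a,n)$. In the Brownian model the first term of $\chi$ may be omitted.

*Proof for the Brownian model.* We argue as in [FINR, Appendix B]. Start a path from the midpoint of $I$ at each multiple of $n$. Suppose $f$ crosses $I$ during $[t,t']$, and consider the last midpoint path started at or before $t$. It must leave the interior of $I$ within time $2n$. Otherwise $f$ would meet it, coalesce with it, and fail to complete the crossing.

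There are at most $CH/n$ relevant midpoint paths. Each leaves with probability at most $C(n/a^2)^{r-1/2}$, by Markov's inequality. This gives the claim.

*Proof for the walk model.* Let $j_0$ be the largest integer with $2^{j_0+1}-2\le m$. Let $j_1$ be the largest integer with $2^{j_1}\le m+n+1$. Then
$$0\le j_0\le j_1,\qquad 2^{j_0}\ge(1+m)/4,\qquad2^{j_1}\le3n.$$
For $j_0\le j\le j_1$ put
$$a_j=\frac a{40}\Big(2^{-(j-j_0)/10}+2^{-(j_1-j)/10}\Big).$$
Since $\sum_{i\ge0}2^{-i/10}<15$, we have $\sum_ja_j<a$.

A *$j$-segment* consists of the first $3\cdot2^j$ steps of the walk from a site $(x,u)$ with
$$u\in2^j\mathbb Z,\qquad|u|\le26H,\qquad x\in A_{2^j-1}(u).$$
Call it *bad* if the interval of positions it covers meets $I$ and has length greater than $a_j$.

We claim that a crossing forces a bad segment. Suppose a path of $\mathcal R^m$ crosses $I$ during $[t,t']$. On this interval it agrees with a walk born at time $s=\lfloor t\rfloor-m$. Let $s_j$ be the least multiple of $2^j$ that is at least $s+2^j-1$. Then
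$$s+2^j-1\le s_j\le s+2^{j+1}-2,\qquad0<s_{j+1}-s_j<3\cdot2^j.$$
Hence $[t,t']\subset[s_{j_0},s_{j_1+1}]$. For $j_0\le j\le j_1$, the part of the walk on $[s_j,s_{j+1}]$ lies in a $j$-segment. These segments, one for each $j$, cover $I$. Since $\sum_j a_j<a$, one of them is bad.

We now count bad $j$-segments. There are at most $CH2^{-j}$ possible starting times $u$. The event $x\in A_{2^j-1}(u)$ has probability at most $C2^{-j/2}$ and is independent of the subsequent steps. A trajectory of range $R>a_j$ has at most $a+R+1\le3(a/a_j)R$ lattice translates that meet $I$. By (4), the expected number of bad $j$-segments is at most
$$CH2^{-3j/2}\frac a{a_j}E[R_{3\cdot2^j};R_{3\cdot2^j}>a_j]
\le CH\Big[2^{-j/2}\Big(\frac a{a_j}\Big)^4\lambda^*(a)+a\,2^{j(r-3/2)}a_j^{-2r}\Big].$$

In the first term use $a/a_j\le40\cdot2^{(j-j_0)/10}$. Since $4/10<1/2$, its sum over $j$ is at most $CH2^{-j_0/2}\lambda^*(a)$.

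In the second term use $a/a_j\le40\cdot2^{(j_1-j)/10}$. Since $r-3/2>r/5$, its sum is at most $CHa^{1-2r}2^{j_1(r-3/2)}$.

Together these bounds are at most $C\chi(a,n)$. ∎

## 4. Lindeberg replacement for coalescing systems

For $y\ge0$ write $\bar y=y\vee1$, and define
$$g(y)=E\min\Big(\frac{\xi^2}{\bar y},\frac{|\xi|^3}{\bar y^2}\Big),\qquad g(\infty)=0,\qquad
\omega(\ell)=\frac1\ell\sum_{y=1}^\ell y\,g(y).$$
The function $g$ is nonincreasing, and $\bar y^2g(y)$ is nondecreasing. In particular $g(y)\ge c\bar y^{-2}$ and $g(y/2)\le4g(y)$. By dominated convergence, $yg(y)\to0$. Thus
$$\omega(\ell)\to0,\qquad\text{and}\qquad\omega(\ell)\le\frac{C\log(2\ell)}\ell\ \text{ if }E|\xi|^3<\infty.\tag{5}$$

### 4.1 One time step

Let $P_s$ be the semigroup of $q$ coalescing Brownian motions of variance $\sigma^2$. It acts on functions on all of $\mathbb R^q$, with equal coordinates representing coalesced particles. Call $\phi$ *$\Lambda$-Lipschitz* if $|\phi(x)-\phi(y)|\le\Lambda\sum_i|x_i-y_i|$.

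The distance between two coalescing Brownian motions is a martingale. Running the particles from $x$ and from $y$ in one coalescing system therefore shows that $P_s$ preserves the $\Lambda$-Lipschitz property.

No constant below depends on $q$.

**Lemma 7.** Let $\phi$ be bounded and $1$-Lipschitz. Let $h(x)$ be $P_s\phi$ as a function of its $i$th coordinate, with the other coordinates fixed at values $y_j$. Suppose
$$L=\sqrt s\wedge\min_{j\ne i}|x_0-y_j|>0.$$
Then $h$ is $C^3$ on $|x-x_0|\le L/4$, and there $|h''|\le C/L$ and $|h'''|\le C/L^2$.

*Proof.* Write $P_s\phi=P_{L^2}(P_{s-L^2}\phi)$. By translation and Brownian scaling we may assume $x_0=0$ and $s=L=1$.

First run the coalescing motions $Y$ from the points $y_j$. Let $Y^-$ and $Y^+$ be those starting nearest to $0$ on the left and on the right, omitting either if it does not exist. Let $V$ be the sum of their oscillations on $[0,1]$. Let $\theta$ be the minimum of $1$ and the first time either has moved by $1/2$. These variables involve at most two Brownian motions, so each moment of $V$ and of $1/\theta$ is bounded independently of $q$ and of the $y_j$.

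Given $Y$, the remaining particle is an independent Brownian motion until it meets $Y^-$ or $Y^+$, which it then follows. Let $X^{x,t}$ be such a particle started at a point $(x,t)$ of the rectangle $(-\frac12,\frac12)\times(-1,\theta)$, moving freely before time $0$. Listing its coordinate first, put
$$h_Y(x,t)=E\big[\phi(X^{x,t}(1),Y(1))-\phi(0,Y(1))\,\big|\,Y\big].$$
Then $|h_Y|\le E[|X^{x,t}(1)|\mid Y]\le C(1+V)$.

No coalescence occurs inside the rectangle. By the strong Markov property, $h_Y$ solves $\partial_th_Y+\frac{\sigma^2}2\partial_x^2h_Y=0$ there. The interior derivative estimates for the heat equation give
$$|\partial_x^kh_Y(x,0)|\le C(1+V)\theta^{-k/2}\qquad(|x|\le1/4,\ k\le4).$$
The right side has bounded expectation. Since $h(x)$ equals $Eh_Y(x,0)$ plus a constant, differentiation under the expectation finishes the proof. ∎

Let $Q\phi(x)=E\phi(x_1+\xi_1,\dots,x_q+\xi_q)$, where the $\xi_i$ are independent copies of $\xi$.

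**Lemma 8.** Let $\phi$ be bounded and $\Lambda$-Lipschitz. Let $x_1,\dots,x_q$ be distinct with integer differences, and put $\delta_i=\min_{j\ne i}|x_i-x_j|$. For $s\ge0$,
$$|(Q-P_1)P_s\phi(x)|\le C\Lambda\sum_{i=1}^q\big[g(\delta_i)+g(\sqrt s)\big].$$

*Proof.* Take $\Lambda=1$ and put $\Phi=P_s\phi$.

*Step 1: remove coalescence from the Brownian step.* Construct coalescing motions $X_i$ from independent motions $x_i+B_i$, with the larger index following the smaller after a meeting. Put $Z_i=B_i(1)$. If $X_i(1)\ne x_i+Z_i$, then $X_i$ has met one of its at most two initial neighbours. This has probability at most $Ce^{-c\delta_i^2}$. By the Cauchy–Schwarz inequality,
$$|P_1\Phi(x)-E\Phi(x+Z)|\le\sum_iE|X_i(1)-x_i-Z_i|\le C\sum_ie^{-c\delta_i^2/2}\le C\sum_ig(\delta_i).$$

*Step 2: replace $Z_i$ by $\xi_i$, one index at a time.* At the $i$th replacement, condition on the other coordinates $y_j=x_j+\zeta_j$, where $\zeta_j$ is $\xi_j$ or $Z_j$. Define $h$ and $L$ as in Lemma 7, with $x_0=x_i$.

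If $L\ge1$, then for all real $z$,
$$\Big|h(x_i+z)-h(x_i)-zh'(x_i)-\tfrac12z^2h''(x_i)\Big|\le C\min\Big(\frac{z^2}L,\frac{|z|^3}{L^2}\Big).$$
For $|z|\le L/4$ this is Taylor's theorem. For $|z|>L/4$, the left side is at most $2|z|+Cz^2/L$, which gives the same bound. The first two moments of $\xi_i$ and $Z_i$ agree. So the conditional replacement error is at most $C(g(L)+L^{-2})\le Cg(L)$.

If $L<1$, the bound $Cg(L)$ follows directly from the Lipschitz property.

*Step 3: average over the other coordinates.* If $q=1$, then $g(L)=g(\sqrt s)$ and we are done. Otherwise write $\delta=\delta_i\ge1$. Then
$$g(L)\le g(\sqrt s)+g(\delta/2)+\sum_{j\ne i}g(|y_j-x_i|)\mathbf 1\{|y_j-x_i|<\delta/2\}.$$
A nonzero term in the sum requires $|\zeta_j|>\delta/2$. The numbers $x_j-x_i$ are distinct integers. So the expectation of the sum is at most
$$\sum_{\zeta\in\{\xi,Z_1\}}E\Big[\mathbf 1\{|\zeta|>\delta/2\}\sum_{k\in\mathbb Z:\,|k+\zeta|<\delta/2}g(|k+\zeta|)\Big].$$
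For $y\le\delta$ we have $g(y)\le\delta^2g(\delta)/\bar y^2$, so the inner sum is at most $C\delta^2g(\delta)$. Also $P(|\zeta|>\delta/2)\le4\sigma^2/\delta^2$. Hence $Eg(L)\le g(\sqrt s)+Cg(\delta)$. Summing over $i$ completes the proof. ∎

### 4.2 A grid of paths

Fix an integer $\kappa\ge1\vee4C_0^2$. Let $\ell\ge1$ be an integer such that $b:=\kappa\ell^2\le H$, and let $W\ge\ell$. Define
$$\mathcal T=b\mathbb Z\cap[-H,2H],\qquad G_t=vt+\ell\mathbb Z,$$
$$\Gamma=\{(x,t):\ t,t+b\in\mathcal T,\ x\in G_t,\ |x|\le4W\},$$
$$M=\frac{HW}{\ell^3},\qquad\vartheta=HP(4r|\xi|>W)+(H/W^2)^r.$$
Then $|\Gamma|\le CM$. In either model, a given path moves more than $W$ from its starting point within time $3H$ with probability at most $C\vartheta$. For walks this follows from (3).

Let $X_z$ be the full path from $z=(x_z,t_z)\in\Gamma$. Let $(U_t)_{t\in\mathcal T}$ be independent uniform variables on $[0,1]$, independent of the paths. The *record* of a model consists of all the $U_t$ and all the integers
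$$\lfloor X_z(t)/\ell+U_t\rfloor,\qquad z\in\Gamma,\ t\in\mathcal T,\ t\ge t_z.$$

**Proposition 9.** The total variation distance between the laws of the walk record and the Brownian record is at most
$$C\omega(\ell)\big(M+H\ell^{-2}M^2\vartheta\big).$$

*Proof.* Let $F$ be a measurable function of the record with values in $[0,1]$. For an integer $u\in[\min\mathcal T,\max\mathcal T]$, let $E_u$ be the expectation of $F$ when the particles move as coalescing walks until time $u$ and as coalescing Brownian motions afterwards. The extreme values of $u$ give the two models. It suffices to bound $\sum_u|E_{u+1}-E_u|$.

Let $\Xi_u$ be the set of positions at time $u$ of the walks from $\Gamma$ born by then. For $x\in\Xi_u$, let $\delta_u(x)$ be the distance from $x$ to the rest of $\Xi_u$.

*Step 1: one time step.* Suppose $t,t+b\in\mathcal T$ and $t\le u<t+b$. Condition on the walks up to time $u$ and on $(U_{t'})_{t'\le t}$. Write $\Xi_u=\{x_1,\dots,x_q\}$. For $y\in\mathbb R^q$, let $\phi(y)$ be the expectation of $F$ if the particles now at $x_i$ are placed at $y_i$ at time $t+b$, and all later motion is Brownian. Then
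$$E_{u+1}-E_u=E\big[(Q-P_1)P_{t+b-u-1}\phi(x_1,\dots,x_q)\big].$$

The function $\phi$ is $(2/\ell)$-Lipschitz. To see this, move one $y_i$ by a distance $\eta$, and run both configurations in one coalescing system with the same uniform variables. The entries of the record at time $t+b$ change with probability at most $\eta/\ell$. Later entries change only if the two versions of the moved particle fail to coalesce within time $b$. By (F1), this also has probability at most $\eta/\ell$.

Lemma 8 now gives
$$|E_{u+1}-E_u|\le\frac C\ell\,E\sum_{x\in\Xi_u}\Big[g(\delta_u(x))+g\big(\sqrt{t+b-u-1}\big)\Big].\tag{6}$$

*Step 2: sum over $t\le u<t+b$.* In this range $|\Xi_u|\le|\Xi_t|$. By monotonicity of $g$,
$$\sum_{s=0}^{b-1}g(\sqrt s)+b\,g(\ell)\le C\ell\,\omega(\ell).$$
So the second terms in (6), together with the first terms for which $\delta_u(x)>\ell$, contribute at most $C\omega(\ell)E|\Xi_t|$.

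For distinct $x,x'\in\Xi_t$, let $Y^{x,x'}_u$ be the difference at time $u$ of the walks from $(x,t)$ and $(x',t)$. Choosing ancestors at time $t$ shows that
$$\sum_{x\in\Xi_u}g(\delta_u(x))\mathbf 1\{\delta_u(x)\le\ell\}\le\sum_{x\ne x'\in\Xi_t}g(|Y_u^{x,x'}|)\mathbf 1\{0<|Y_u^{x,x'}|\le\ell\}.$$
Put $w(y)=(1+|y|/\ell)^{-2}$. By Kolmogorov's inequality, $Y^{x,x'}$ enters $[-\ell,\ell]$ within $b$ steps with probability at most $Cw(x-x')$. From its entrance onwards, (F2) bounds the expected sum over $u$ of its terms by $C\sum_{y\le\ell}yg(y)=C\ell\omega(\ell)$. Therefore
$$\sum_{u=t}^{t+b-1}|E_{u+1}-E_u|\le C\omega(\ell)\,E\sum_{x,x'\in\Xi_t}w(x-x'),\tag{7}$$
where the diagonal terms account for $|\Xi_t|$.

*Step 3: count pairs.* We have $\Xi_t\subset G_t\cup A_b(t)$. For sites $x$ at time $t$, put $\nu(x)=\mathbf 1\{x\in G_t\}+\rho_b$. Lemma 4 gives
$$P(x\in\Xi_t)\le\nu(x),\qquad P(x,x'\in\Xi_t)\le\nu(x)\nu(x')\quad(x\ne x').$$
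Since $\rho_b\le C/\ell$,
$$\sum_{x'}\nu(x')w(x-x')\le C,\qquad\sum_{|x|\le5W}\nu(x)\le CW/\ell.$$
So pairs with at least one point in $[-5W,5W]$ contribute at most $CW/\ell$ to the expectation in (7).

The number of points of $\Xi_t$ outside $[-5W,5W]$ is at most $CM$ and has mean at most $CM\vartheta$. So the remaining pairs contribute at most $CM^2\vartheta$.

Summing (7) over the at most $CH/\ell^2$ values of $t$ proves the proposition. ∎

## 5. Coupling the full systems

Keep the notation of Section 4.2, and put $\psi(x)=\tanh(x/(\sigma N))$.

**Proposition 10.** Let $0<\varepsilon<1$, let $k\ge1$ be an integer, and put $n=(k+2)b$. Suppose
$$m\le b,\qquad n\le\varepsilon N^2,\qquad\ell\le\varepsilon\sigma N,\qquad W\ge\ell,\qquad\psi(W)\ge1-\varepsilon.\tag{8}$$
Then there is a coupling under which $P(D_T(\mathcal X_N^m,\mathcal W)>9\varepsilon)$ is at most
$$C\Big[\varepsilon^{-1}\chi(\varepsilon\sigma N,n)+\chi(W,4H)+M2^{-k}+M\vartheta+\omega(\ell)\big(M+H\ell^{-2}M^2\vartheta\big)\Big].\tag{9}$$

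*Proof.* Let $\mathcal P$ denote either $\mathcal R^m$ or $\mathcal B$. Distances between paths will mean $d_T$ after rescaling. Taking closures does not change $D_T$, so it suffices to compare these two countable families.

*Step 1: good events.* We define four events in each model.

**(G1)** For every $f\in\mathcal P$ and all $t,t'\in[-2H,2H]$ in its domain with $|t-t'|\le n$, we have $|\psi(f(t))-\psi(f(t'))|\le2\varepsilon$.

For integers $i$ with $|i|<1/\varepsilon$, let $y_i=\psi^{-1}(i\varepsilon)$. Consecutive $y_i$ are at least $\varepsilon\sigma N$ apart. If (G1) fails, some path crosses one of the intervals $[y_i,y_i+\varepsilon\sigma N]$ within time $n$. By Proposition 6, this has probability at most $C\varepsilon^{-1}\chi(\varepsilon\sigma N,n)$.

**(G2)** No path of $\mathcal P$ crosses any of the four intervals $\pm[W,2W]$, $\pm[2W,3W]$ within time $4H$.

This fails with probability at most $C\chi(W,4H)$.

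**(G3)** For every $t\in\mathcal T$ and $x\in A_b(t)\cap[-3W,3W]$, the path $f$ continuing from $(x,t)$ has the following property. For some $t'\in\{t,t+b,\dots,t+(k-1)b\}$, it coalesces by time $t'+b$ with the path started at time $t'$ from the point of $G_{t'}$ nearest to $f(t')$. Ties are broken to the left.

By (F1) and the choice of $\kappa$, each of these $k$ attempts succeeds with conditional probability at least $1/2$, given the past. By Lemma 4 or (F3), the expected number of pairs $(x,t)$ is at most $CM$. So (G3) fails with probability at most $CM2^{-k}$.

**(G4)** Every $X_z$, $z\in\Gamma$, stays within $W$ of its starting point until time $2H$.

This fails with probability at most $CM\vartheta$.

Couple the two records maximally. Then sample each full model from its conditional law given its record. By Proposition 9, outside an event of probability at most (9), the records agree and (G1)–(G4) hold in both models. Assume this from now on.

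*Step 2: the skeleton.* For $z\in\Gamma$, let $\gamma_z$ be $X_z$ restricted to $[t_z+b,\infty)$. In the walk model $\gamma_z\in\mathcal P$, because $m\le b$. In the Brownian model, (G1) and (8) show that $\gamma_z$ is within $2\varepsilon$ of $X_z\in\mathcal P$. In both models $\gamma_z$ obeys the bound in (G1).

Since the records agree, the two versions of $\gamma_z$ differ by less than $\ell\le\varepsilon\sigma N$ at all times of $\mathcal T$ in their common domain. By (G1), their distance is at most $2\varepsilon+\varepsilon+2\varepsilon=5\varepsilon$.

*Step 3: every $f\in\mathcal P$ starting at a time $s\le H$ is within $2\varepsilon$ of some $\gamma_z$ of the same model.* Put $s'=s\vee(-H)$. Let $t$ be the least multiple of $b$ with $t\ge s'+b$. Then $f(t)\in A_b(t)$ and $t+kb\le s'+n\le2H$.

Suppose first that $|f(s')|\le2W$. By (G2), $|f|<3W$ on $[s',2H]$. So (G3) provides $z\in\Gamma$ such that $\gamma_z$ is exactly the restriction of $f$ to $[t_z+b,\infty)$, with $s'\le t_z+b\le s'+n$. By (G1) and (8), the distance from $f$ to $\gamma_z$ is at most $2\varepsilon$.

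Suppose next that $f(s')>2W$. By (G2), $f>W$ on $[s',2H]$. Choose $z=(x,t)\in\Gamma$ with $x\in[3W,4W]$. By (G4), $\gamma_z\ge2W$ until time $2H$. So $\psi$ takes values in $[1-\varepsilon,1]$ along both paths at all relevant times. Also $|t+b-s'|\le n\le\varepsilon N^2$. Their distance is therefore at most $\varepsilon$. The case $f(s')<-2W$ is symmetric.

By Steps 2 and 3, every path of either model starting by time $H$ is within $2\varepsilon+5\varepsilon+2\varepsilon=9\varepsilon$ of a path of the other model.

*Step 4: paths starting after time $H$.* For two such paths, $d_T$ depends only on their starting positions. Almost surely, in both models, every interval $[i,i+1)$ with $i\in\mathbb Z$ contains the starting position of such a path. For walks this holds because $\rho_m>0$ and the sets $A_m(t)$ at times $m+1$ apart are independent. So these paths can be matched within distance $1/(\sigma N)\le\varepsilon$. ∎

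## 6. Proofs of the theorems

### Sufficiency in Theorem 2

Assume (2), and take $m=m_N$. Then $j^3\lambda(j)=o(j\sqrt{1+m_j})$, and $j\sqrt{1+m_j}$ increases to infinity. Since $x^3\lambda(x)\le8\lfloor x\rfloor^3\lambda(\lfloor x\rfloor)$ for $x\ge1$, it follows that
$$\sup_{0<x\le N}x^3\lambda(x)=o\big(N\sqrt{1+m_N}\big).$$
The monotonicity properties of $\lambda^*$ give $\lambda^*(aN)\le(1\vee a^{-3})\lambda^*(N)$. Hence
$$\frac{N^2\lambda^*(aN)}{\sqrt{1+m_N}}\to0\qquad\text{for every fixed }a>0.\tag{10}$$

Fix $T$ and $\varepsilon\in(0,1)$, and take $r=3$. For an integer $K$, set
$$\ell=\lfloor N/K\rfloor,\qquad W=KN,\qquad k=K.$$
For large $N$ we have $n\le CN^2/K$ and $M\le CK^4$. Since $m_N=o(N^2)$, conditions (8) hold if $K$ is large and then $N$ is large.

Let $N\to\infty$ with $K$ fixed. Finite variance gives $\limsup\vartheta\le CK^{-6}$. The last term in (9) tends to $0$ by (5). Using (10), the upper limit of (9) is at most
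$$C\big(\varepsilon^{-6}K^{-3/2}+K^{-5}+K^42^{-K}+K^{-2}\big).$$
This tends to $0$ as $K\to\infty$. By (1), the Prokhorov distance in $\mathcal H$ between the laws of $\mathcal X_N^{m_N}$ and $\mathcal W$ has upper limit at most $9\varepsilon+2/(1+T)$. Let $\varepsilon\to0$ and $T\to\infty$. ∎

### Necessity in Theorem 2

Let $N\ge4$ and $m=m_N$. Call a site $(x,t)$ with $0\le t<N^2$ *long* if $x\in A_m(t)$ and the interval between $x$ and $x+\xi_{x,t}$ contains $[0,N/2]$. Let $J$ be the number of long sites. Then $EJ<\infty$, since $E|\xi|<\infty$.

A given step of size $y>N$ covers $[0,N/2]$ from at least $y-N/2-1\ge y/4$ starting positions. By Lemma 4,
$$EJ\ge\tfrac14N^2\rho_m\lambda(N)\ge\frac{cN^2\lambda(N)}{\sqrt{1+m}}.\tag{11}$$

The event that $(x,t)$ is long is witnessed by a walk from time $t-m$ to time $t+1$. Consider distinct long sites $(x,t)$ and $(x',t')$ with $t\le t'$. If their witnesses share a step, then $t<t'$ and $(x',t')$ lies on the walk from $(x,t)$.

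Given that $(x,t)$ is long, the later steps of this walk are independent copies of $\xi$. The expected number of later long sites on it is therefore at most $N^2P(|\xi|\ge N/2)\le4\sigma^2$. Pairs with disjoint witnesses are bounded by (F4). Thus
$$EJ^2\le(EJ)^2+(1+8\sigma^2)EJ,\qquad P(J>0)\ge\frac{EJ}{EJ+1+8\sigma^2}.$$

If (2) fails, then (11) shows that $P(J>0)$ is bounded away from $0$ along a subsequence. On $\{J>0\}$, some $f\in\mathcal X_N^{m_N}$ has $\tanh\hat f$ changing by at least $\tanh(1/(2\sigma))$ over a subinterval of $[0,1]$ of length $N^{-2}$.

On the other hand, the union of the members of a compact subset of $\mathcal H$ is compact in $\Pi$. Over such a union, the functions $\tanh\hat f$ are equicontinuous on $[0,1]$. So the laws of $\mathcal X_N^{m_N}$ are not tight and cannot converge. This completes the proofs of Theorems 2 and 1. ∎

### Theorem 3(a) and (c)

In case (a), put $\alpha=(p-3)/(p+1)$. In case (c), put $p=4$ and take any $\alpha\in(0,1/5)$. In both cases $\alpha<1/5$ and $\alpha(p+1)\le p-3$. Constants may now also depend on $p$ and $\alpha$.

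The tail bound gives $E|\xi|^3<\infty$ and $\lambda(x)\le Cx^{1-p}$. Since $p\le4$, it also gives $\lambda^*(a)\le Ca^{1-p}$.

Let $\beta=(1/5-\alpha)/2$. Apply Proposition 10 with
$$m=0,\qquad\varepsilon=N^{-\alpha},\qquad\ell=\lfloor N^{4/5}\rfloor,\qquad W=N^{1+\beta},\qquad k=\lceil N^\beta\rceil.$$
Conditions (8) hold for large $N$. If $r$ is chosen large enough in terms of $\beta$, then
$$\frac n{(\varepsilon N)^2}\le CN^{-3\beta},\qquad M\le CN^{3/5+\beta},\qquad\vartheta\le CN^{-1-3\beta},\qquad H\ell^{-2}M^2\vartheta\le CN^{3/5}.$$
For such $r$, increased if necessary, the terms of (9) satisfy
$$\begin{aligned}
\varepsilon^{-1}\chi(\varepsilon\sigma N,n)&\le CN^{3-p+\alpha p}+CN^{3\alpha-3\beta(r-3/2)}\le CN^{-\alpha},\\
\chi(W,4H)&\le CN^{3-p}+CN^{-\beta(2r-1)}\le CN^{-\alpha},\\
M2^{-k}+M\vartheta&\le CN^{-2/5},\\
\omega(\ell)\big(M+H\ell^{-2}M^2\vartheta\big)&\le CN^{-1/5+\beta}\log N\le CN^{-\alpha}.
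\end{aligned}$$
The last line uses (5) and $1/5-\beta=\alpha+\beta$. Hence $P(D_T>9N^{-\alpha})\le CN^{-\alpha}$ under the coupling, and $\pi_T(N)=O(N^{-\alpha})$. ∎

### Theorem 3(b)

Put $\varepsilon=\eta N^{-(p-3)/(p+1)}$, where $\eta>0$ is a small constant to be chosen. Then $\varepsilon\to0$ and $\varepsilon N=\eta N^{4/(p+1)}\to\infty$.

Let $E$ be the event that $|\xi_{x,t}|>45\varepsilon\sigma N$ at some site with $|x|\le\sigma N$ and $0\le t<N^2$. By independence, for large $N$,
$$P(E)\ge1-\exp\big(-cN^3(\varepsilon N)^{-p}\big)\ge\tfrac c2\,\eta^{-p-1}\varepsilon,$$
with $c$ independent of $\eta$. Choose $\eta$ so that the right side is at least $2\varepsilon$.

On $[-2,2]$ we have $\tanh'>1/15$. So on $E$, for large $N$, some $f\in\mathcal X_N$ has $\tanh\hat f$ changing by more than $3\varepsilon$ over a subinterval of $[0,1]$ of length $N^{-2}$.

Consider any coupling. If $E$ occurs and $D_T(\mathcal X_N,\mathcal W)\le\varepsilon$, then some path of $\mathcal W$ has a corresponding change greater than $\varepsilon$. By density, so does a rescaled path of $\mathcal B$. Thus (G1) fails in the Brownian model with $n=1$ and with $\varepsilon/2$ in place of $\varepsilon$. By the Brownian case of Proposition 6, this has probability at most
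$$C\varepsilon^{-1}N^2(\varepsilon N)^{1-2r},$$
which is $o(\varepsilon)$ when $r$ is large enough.

So for large $N$ every coupling satisfies $P(D_T>\varepsilon)\ge2\varepsilon-o(\varepsilon)>\varepsilon$. Hence $\pi_T(N)\ge\varepsilon$. ∎
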